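\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ev}{ev}

\title{\Large\bfseries Curve Classes on Calabi--Yau Complete Intersections of Nef Divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

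\begin{document}
\maketitle

\begin{abstract}
We prove the Integral Hodge Conjecture for curves on all simply connected Batyrev--Borisov Calabi--Yau manifolds with $h^{2,0}=0$, in every dimension. In fact, rational curves generate $H_2(X,\Z)$, including its torsion and the classes that vanish in the ambient toric variety. For hypersurfaces this holds with no assumption on the fundamental group, and on every deformation. We obtain the same conclusion for Calabi--Yau complete intersections of nef and big divisors, of dimension at least three, in arbitrary smooth projective varieties. The proofs apply a Lefschetz theorem to a space of rational curves in the ambient variety.
\end{abstract}

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n$. A class in $H^{2p}(X,\Z)$ is an integral Hodge class if its complexification has type $(p,p)$, and the Integral Hodge Conjecture predicts that such a class is an integral combination of subvarieties. We are concerned with the case of curves, $p=n-1$. If $H^2(X,\sO_X)=0$, then every class in $H^{2n-2}(X,\Z)\simeq H_2(X,\Z)$ is Hodge, and the question is whether algebraic curves generate $H_2(X,\Z)$.

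In general they do not, as Koll\'ar showed for very general hypersurfaces of suitable large degrees in $\P^4$ \cite{Kol92}. There are also counterexamples of Kodaira dimension zero. Benoist and Ottem found threefolds with $2K_X=0$ \cite{BO20}, and Engel, de Gaay Fortman and Schreieder found abelian varieties \cite{EGS25}.

In the positive direction, Voisin proved the conjecture for uniruled and Calabi--Yau threefolds \cite{Voi06}, and Totaro extended this to all threefolds with trivial canonical bundle \cite{Tot21}. Mongardi and Ottem treated two series of hyperk\"ahler manifolds \cite{MO20}, and a recent preprint of Hu and Wu settles the case of rationally connected varieties \cite{HW26}. Part of the interest of these results is that the failure of the conjecture for curves is measured by a stable birational invariant.

Much less is known for Calabi--Yau manifolds of dimension at least four. The closest earlier result is due to Skauli \cite{Ska19}. He considers smooth complete intersections $X$, of dimension at least three, of \emph{ample} divisors $H_j$ in a \emph{smooth toric} variety $Y$ with $-K_Y-\sum H_j$ nef, and shows that rational curves generate $H_2(X,\Z)$. His proof uses the isomorphism $H_2(X,\Z)\simeq H_2(Y,\Z)$ and finds each contractible curve class of $Y$ inside $X$.

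The Calabi--Yau manifolds of toric mirror symmetry, constructed by Batyrev and Borisov \cite{Bat94,BB96}, are rarely of this form. Their ambient varieties are usually singular, and the divisors are only nef (see Definition~\ref{def:BB}). For instance, each of the $473\,800\,776$ reflexive polytopes of dimension four \cite{KS00} gives smooth Calabi--Yau threefolds, but only $124$ of them define smooth Fano varieties. The group $H_2(X,\Z)$ is often larger than $H_2(Y,\Z)$, and it can have torsion \cite{BK06}. Our main result is:

\begin{theorem}\label{thm:BB}
Let $X$ be a Batyrev--Borisov manifold with $H^1(X,\sO_X)=H^2(X,\sO_X)=0$. Then the classes of rational curves generate the image of $\pi_2(X)\to H_2(X,\Z)$. If $X$ is simply connected, or if $X$ is a hypersurface, then they generate $H_2(X,\Z)$, and the Integral Hodge Conjecture for curves holds for $X$.
\end{theorem}

The vanishing hypothesis is automatic for hypersurfaces of dimension at least three. In general it serves to exclude factors such as K3 surfaces. For threefolds, the Integral Hodge Conjecture is Voisin's theorem, and the new content is that rational curves suffice.

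A general deformation of a toric hypersurface need not be a toric hypersurface, and curves can disappear under deformation. Nevertheless, the conclusion persists.

\begin{theorem}\label{thm:deformations}
Consider a smooth projective family over a connected base. If one fiber is a Batyrev--Borisov hypersurface of dimension at least $3$, then the second integral homology of every fiber is generated by rational curves.
\end{theorem}

This is possible because the method does not require a torus action. It also gives:

\begin{theorem}\label{thm:weakFano}
Let $Y$ be a smooth projective variety, and let $X\subset Y$ be a smooth complete intersection of nef and big divisors $H_1,\dots,H_k$, with $\dim X\geq3$ and $-K_Y-\sum H_j$ nef. Then a class in $H_2(X,\Z)$ is an integral combination of rational curves in $X$ if and only if its image is such a combination in $Y$. Consequently, $H_2(X,\Z)$ is generated by rational curves.
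\end{theorem}

The last sentence of Theorem~\ref{thm:weakFano} is the only place where we use \cite{HW26}. The theorem applies to every smooth anticanonical divisor in a weak Fano manifold of dimension at least four. H\"oring and Voisin argued in the opposite direction, from anticanonical threefolds to Fano fourfolds \cite{HV11}. We note two limits of our results. They concern the group generated by curves, and not the semigroup of effective classes studied in \cite{Ska19}. Also, if $\pi_1(X)$ is not cyclic, Theorem~\ref{thm:BB} leaves open the algebraicity of classes that are not spherical.

The main difficulty is that there is no list of generators of $H_2(X,\Z)$ to look for, so we do not construct curves in prescribed classes. We take a family $U$ of maps $\P^1\to Y$ of large degree, and compactify it by allowing base points. In the Calabi--Yau case, the condition that a map lands in $X$ is given by $\dim U-n$ equations. For $n\geq3$, a Lefschetz theorem then shows that the maps which nearly satisfy these equations have the same $H_2$ as $U$. Among the exact solutions are the constant maps to $X$, with base points. It follows that relations between $2$-cycles in $U$ give relations between $2$-cycles in $X$, up to the classes of rational curves that bubble off inside $X$. We show that these relations kill the classes in question.

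The compactification by quasimaps, and the degeneration of a map to a constant by rescaling its source, are borrowed from mirror symmetry \cite{MP95,Giv98}. The Lefschetz theorem we need is a variant of one by Goresky and MacPherson \cite[Part II, 1.2]{GM88}.

The paper is organized as follows. Section~\ref{sec:prelim} collects background and proves the Lefschetz theorem. Section~\ref{sec:quasi} relates the homology of quasimap spaces to rational curves. Theorem~\ref{thm:BB} is proved in Section~\ref{sec:toric}, and Theorems~\ref{thm:weakFano} and~\ref{thm:deformations} in Section~\ref{sec:general}, which ends with an example.

\section{Preliminaries}\label{sec:prelim}

We work over $\C$. Homology has integer coefficients unless otherwise indicated, and $A$ denotes $\Z$ or $\Z/m$. For a projective algebraic set $X$, let $R(X)\subset H_2(X)$ be the subgroup generated by rational curves, and let $R(X,A)$ be its image in $H_2(X,A)$. We will often use that removing a closed analytic subset of codimension at least $2$ from a complex manifold does not change $\pi_1$, $\pi_2$ or $H_2$.

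\subsection{Toric Varieties and Nef Partitions}

Our reference is \cite{CLS11}. Let $Y$ be a projective toric variety of dimension $d$, with torus $T$ and fan in $N_\R$. Write $v_1,\dots,v_r$ for the primitive ray generators and $D_1,\dots,D_r$ for the invariant divisors. Put $G=\Hom(\Cl(Y),\C^*)\subset(\C^*)^r$. Let $\widehat Y\subset\C^r$ be the set of points whose vanishing coordinates index the rays of a smooth cone. Then $\widehat Y\to Y^{\sm}$ is a $G$-torsor.

The cocharacter lattice of $G$ is the lattice of relations
\[\Lambda=\Bigl\{\beta\in\Z^r:\sum\beta_iv_i=0\Bigr\},\]
paired with $\Cl(Y)$ by $D_i\cdot\beta=\beta_i$. It contains a relation with all entries positive. The component group of $G$ is the finite group $\Gamma\simeq N/\sum\Z v_i$. Since $G\simeq G^0\times\Gamma$, there is an exact sequence
\begin{equation}\label{eq:BG}
0\to\Lambda\to H_2(BG)\to H_2(B\Gamma)\to0.
\end{equation}

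\begin{definition}\label{def:BB}
A \emph{nef partition} is a partition $\{1,\dots,r\}=E_1\sqcup\dots\sqcup E_k$ such that each $L_j=\sum_{i\in E_j}D_i$ is Cartier and nef. A \emph{Batyrev--Borisov manifold} is a smooth connected complete intersection $X=H_1\cap\dots\cap H_k$ with $H_j\in|L_j|$. It is a \emph{hypersurface} if $k=1$.
\end{definition}

Thus $Y$ may be any projective toric crepant partial resolution of a Gorenstein toric Fano variety. Since the $H_j$ are Cartier and $X$ is smooth, $X$ lies in $Y^{\sm}$.

\subsection{Very Free Curves}

Let $Y$ be smooth and quasi-projective. A map $g\colon\P^1\to Y$ is \emph{free} if $g^*T_Y$ is nef, and \emph{very free} if it is ample. By a \emph{family} we mean a nonempty, connected, $\mathrm{PGL}_2$-invariant Zariski open subset $U\subset\Hom(\P^1,Y)$ consisting of very free maps.

The following facts are standard \cite[II.3, II.7]{Kol96}, \cite{FP97}. A family of class $\beta$ is smooth of dimension $\dim Y-K_Y\cdot\beta$. The evaluation map $e\colon U\times\P^1\to Y$ is smooth, and so is evaluation at two distinct points. Hence a general member avoids a given subset of codimension $2$, and meets a given divisor as soon as some member does. The stack of genus $0$ stable maps with free components is smooth, and the evaluation map on its universal curve is smooth. A tree of very free curves can be smoothed to a very free curve, so the classes of families are closed under addition.

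\begin{theorem}\label{thm:RC}
Let $Y$ be a smooth projective rationally connected variety.
\begin{enumerate}
\item[(i)] Any two points lie on a very free curve, and the classes of very free curves generate $R(Y)$ \cite[IV.3.9]{Kol96}, \cite[Proposition 2.4]{TZ14}.
\item[(ii)] Given a connected finite \'etale cover of a dense open subset of $Y$, there is a very free curve meeting this subset such that the pullback of the cover is connected \cite{Kol00}.
\item[(iii)] $R(Y)=H_2(Y)$ \cite[Theorem 1.1]{HW26}.
\end{enumerate}
\end{theorem}

\subsection{A Lefschetz Theorem}\label{sec:lefschetz}

Let $\Pi_1,\dots,\Pi_k$ be projective spaces, and fix $c_j\geq1$ linear forms on $\Pi_j$. Let $\rho\colon\prod\Pi_j\to\R_{\geq0}$ be the sum of the functions $|\lambda(x)|^2/\|x\|^2$ over all these forms $\lambda$. For an algebraic set $V$ with a morphism to $\prod\Pi_j$, put
\[V(0)=\{\rho=0\}\subset V,\qquad V(\epsilon)=\{\rho<\epsilon\}\subset V.\]
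If $V$ is projective, then $V(0)\to V(\epsilon)$ is a homotopy equivalence for small $\epsilon>0$.

\begin{lemma}\label{lem:lefschetz}
Let $U$ be a smooth connected quasi-projective variety with a morphism to $\prod\Pi_j$. Suppose that for each nonempty $J\subset\{1,\dots,k\}$, all fibers of $U\to\prod_{j\in J}\Pi_j$ have dimension at most
\[f_J=\dim U-\sum_{j\in J}c_j-3.\]
Then $H_i(U,U(\epsilon);A)=0$ for $i\leq3$ and all small $\epsilon>0$.
\end{lemma}

\begin{proof}
It suffices to treat $A=\Z$. Put $b=\dim U$. Choose a projective compactification $\overline U$ to which the morphism extends, and let $\mathcal F$ be the extension by zero of $\Z_U$. Poincar\'e duality gives
\[H_i(U,U(\epsilon))\simeq H_c^{2b-i}(U\setminus U(\epsilon))=H^{2b-i}(\overline U\setminus\overline U(\epsilon),\mathcal F).\]
For small $\epsilon$, the function $\rho$ on the pair $(\overline U,U)$ is a trivial fibration over $(0,\epsilon]$, by Hardt's theorem \cite[Theorem 9.3.2]{BCR98}. So the last group equals $H^{2b-i}(\overline U\setminus\overline U(0),\mathcal F)$.

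Cover $\overline U\setminus\overline U(0)$ by the open sets $\{\lambda\neq0\}$. Let $V$ be an intersection of $l+1$ of them, involving exactly the factors in $J$. Then $l+1\leq\sum_{j\in J}c_j$, and $V$ has a proper map $\pi$ to an affine open subset of $\prod_{j\in J}\Pi_j$. The stalks of $R^q\pi_*\mathcal F$ are the compactly supported cohomology groups of the fibers in $U$. This sheaf therefore vanishes for $q>2f_J$, and its support has dimension at most $b-q/2$. By Artin vanishing \cite[Theorem 3.1.13]{Laz04}, $H^p(R^q\pi_*\mathcal F)$ can be nonzero only if
\[p+q\leq b+q/2\leq b+f_J.\]
In the spectral sequence of the cover, $V$ thus contributes only in total degrees at most $b+f_J+l\leq2b-4$.
\end{proof}

\section{Quasimaps}\label{sec:quasi}

\subsection{Constant Quasimaps}

A \emph{quasimap} of degree $a$ to $\P^M$ is a nonzero $(M+1)$-tuple $q$ of binary forms of degree $a$, up to a common scalar. The common zeros of the forms are its \emph{base points}. Removing the common factor gives a morphism $\bar q\colon\P^1\to\P^M$.

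For a closed algebraic subset $X\subset\P^M$, the quasimaps with $\bar q(\P^1)\subset X$ form a projective algebraic set $Q_X$. Those with $\bar q$ constant form a copy of $X\times\P^a$ in $Q_X$. The projection of this subset to $X$ does not extend to $Q_X$ by evaluation, since $\bar q(t)$ is not continuous in $q$. The next result shows that on $H_2$, the failure is accounted for by rational curves.

\begin{proposition}\label{prop:constant}
If $z\in H_2(X\times\P^a,A)$ maps to zero in $H_2(Q_X,A)$, then its projection to $H_2(X,A)$ lies in $R(X,A)$.
\end{proposition}

\begin{proof}
Triangulate the pair $(Q_X,X\times\P^a)$ as $(K,K_0)$. The base points of quasimaps near $q$ lie in small discs around those of $q$. After subdividing, we may therefore assume the following for each closed simplex $\sigma$: the open set of points of $\P^1$ that are base points of no $q\in\sigma$ has a connected component with more than half of the total area. Call this component $T_\sigma$ if $\dim\sigma>0$, and put $T_\sigma=\P^1$ if $\sigma$ is a vertex. Then $T_\sigma\subset T_\tau$ for each face $\tau$ of $\sigma$, and $(q,t)\mapsto\bar q(t)$ is continuous on each $\sigma\times T_\sigma$.

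Build a space $\widetilde K$ by attaching the products $\sigma\times T_\sigma$ along $\partial\sigma\times T_\sigma$, in order of dimension. It has continuous maps $\widetilde K\to K$ and $\ev\colon\widetilde K\to X$. The skeleta of $K$ give a spectral sequence
\[E^1_{p,i}=\bigoplus_{\dim\sigma=p}H_i(T_\sigma,A)\Rightarrow H_{p+i}(\widetilde K,A).\]
Its bottom row computes the homology of $K$, and $E^1_{0,1}=0$. Hence $H_2(\widetilde K,A)\to H_2(K,A)$ is surjective, and its kernel is generated by cycles of two kinds:
\begin{enumerate}
\item[(a)] the spheres $\{q\}\times\P^1$, for vertices $q$;
\item[(b)] the spheres $(\sigma\times\partial\Delta)\cup(\partial\sigma\times\Delta)$, where $\sigma$ is an edge and $\Delta\subset\P^1$ is a closed disc with $\partial\Delta\subset T_\sigma$.
\end{enumerate}
Here we use that $H_1$ of an open subset of the sphere is generated by embedded circles. The same argument lifts $z$ to the part of $\widetilde K$ over $K_0$, where $\ev$ factors through the projection $K_0\to X$. In $\widetilde K$, this lift lies in the kernel just described. So it suffices to show that $\ev$ sends the cycles (a) and (b) into $R(X)$. For (a) this is clear.

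For (b), parametrize the edge as $q_s$ with $0\leq s\leq1$. Let $\theta(s)\in H_2(X)$ be the class of the corresponding sphere over $[0,s]$, so that $\theta(0)=0$. Suppose that $s_l\to s$. The graphs of the maps $\bar q_{s_l}$ in $\P^1\times X$ have bounded degree, so a subsequence converges to a genus $0$ stable map. Away from the base points of $q_s$, the maps converge locally uniformly to $\bar q_s$. The limit is therefore the graph of $\bar q_s$ with trees of rational curves in $X$ attached over base points. None of these points lies on $\partial\Delta$. For large $l$ in the subsequence, $\theta(s_l)-\theta(s)$ is thus, up to orientation, the total class of the trees over $\Delta$. It follows that $\theta$ is locally constant modulo $R(X)$, and so $\theta(1)\in R(X)$.
\end{proof}

\subsection{Quasimaps to a Complete Intersection}\label{sec:setup}

Let $Y$ be a normal projective variety, let $H_1,\dots,H_k$ be effective Weil divisors, and put $X=\bigcap H_j$. Assume that each $\mu H_j$ is Cartier and base point free, for some $\mu>0$. Let $\psi_j\colon Y\to\P^{M_j}$ be the map defined by $|\mu H_j|$, with the first coordinate cutting out $\mu H_j$. Fix also an embedding $\psi_0\colon Y\to\P^{M_0}$.

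Given integers $a_0,e_1,\dots,e_k\geq0$, put $a_j=\mu e_j$ for $j\geq1$. Let $Q_j$ be the projective space of quasimaps of degree $a_j$ to $\P^{M_j}$. Define $W\subset Q_0\times\dots\times Q_k$ by two closed conditions:
\begin{enumerate}
\item[(i)] there is a morphism $g\colon\P^1\to Y$ with $\bar q_j=\psi_j\circ g$ for all $j$;
\item[(ii)] for $j\geq1$, the first entry of $q_j$ is the $\mu$-th power of a form of degree $e_j$.
\end{enumerate}
For $j\geq1$, take the $e_j+1$ linear forms on $Q_j$ that evaluate the first entry at $e_j+1$ fixed distinct points. In the notation of Section~\ref{sec:lefschetz}, condition (ii) shows that $W(0)$ is exactly the locus where $g(\P^1)\subset X$. Let $C\subset W(0)$ be the locus where $g$ is constant, and let $\nu\colon C\to X$ record its value.

\begin{corollary}\label{cor:key}
Let $\varphi\colon U\to W$ be a morphism from a smooth connected quasi-projective variety. Suppose that for each nonempty $J\subset\{1,\dots,k\}$, all fibers of $U\to\prod_{j\in J}Q_j$ have dimension at most
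\begin{equation}\label{eq:bound}
\dim U-\sum_{j\in J}(e_j+1)-3.
\end{equation}
Let $\epsilon$ be small, and let $z\in H_2(C,A)$. If the image of $z$ in $H_2(W(\epsilon),A)$ equals $\varphi_*c$ for a class $c\in H_2(U(\epsilon),A)$ that vanishes in $H_2(U,A)$, then $\nu_*z\in R(X,A)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:lefschetz}, $c=0$. So $z$ vanishes in $H_2(W(\epsilon),A)=H_2(W(0),A)$. Project $W(0)$ to $Q_X\subset Q_0$ and apply Proposition~\ref{prop:constant}.
\end{proof}

\section{Complete Intersections in Toric Varieties}\label{sec:toric}

\subsection{Setup}

Let $Y$ be a projective toric variety. Let $H_1,\dots,H_k$ be effective Weil divisors, and assume that they and $H_0=-K_Y-\sum H_j$ are $\Q$-Cartier and nef. They are then semiample. Put $X=H_1\cap\dots\cap H_k$, which need not be smooth.

Let $P_j$ be the rational polytope of $H_j$, defined up to translation. For nonempty $J\subset\{1,\dots,k\}$, put
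\[P_J=\sum_{j\in J}P_j,\qquad I_J=\{i:v_i\text{ is not constant on }P_J\},\qquad B_J=\sum_{i\in I_J}D_i-\sum_{j\in J}H_j.\]
We will deduce Theorem~\ref{thm:BB} from the following statement.

\begin{theorem}\label{thm:toric}
Assume that $\dim P_J\geq|J|+3$ whenever $B_J\sim_\Q0$. If $\gamma\in H_2(X\cap Y^{\sm})$ maps to zero in $H_2(B\Gamma)$, then its image in $H_2(X)$ lies in $R(X)$.
\end{theorem}

Fix $\beta\in\Lambda$ with positive entries, and put $e_j=H_j\cdot\beta$. Consider tuples $x=(x_1,\dots,x_r)$ of binary forms with $\deg x_i=\beta_i$. Let $\widehat U^+$ be the set of tuples whose value at a general point lies in $\widehat Y$, and put $U^+=\widehat U^+/G$. For a diagonalizable group, stability and stabilizers depend only on the weights of the nonzero coordinates. So, as for $\widehat Y$, the points of $\widehat U^+$ are stable for an ample class and have trivial stabilizers. Hence $U^+$ is a smooth variety, and $\widehat U^+\to U^+$ is a $G$-torsor.

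Let $U\subset U^+$ be the open subset where no $x_i$ is the zero form. It is a $T$-torsor over $\prod\P^{\beta_i}$, of dimension $d+\sum\beta_i$. Each condition $x_i=0$ has codimension at least $2$. In particular $\widehat U^+$ is $2$-connected, and
\begin{equation}\label{eq:H2U}
H_2(U)=H_2(U^+)=H_2(BG).
\end{equation}
Write the maps $\psi_j$ in Cox coordinates and substitute the forms $x_i$. This defines a morphism $\varphi\colon U^+\to W$, with $W$ as in Section~\ref{sec:setup}.

\subsection{Dimension and Homology}

\begin{lemma}\label{lem:dimension}
Under the hypothesis of Theorem~\ref{thm:toric}, if all $\beta_i$ are large, then $\varphi\colon U\to W$ satisfies the bound \eqref{eq:bound}.
\end{lemma}

\begin{proof}
Consider a fiber of $U\to\prod_{j\in J}Q_j$. If $i\in I_J$, the $i$-th Cox variable occurs in a monomial section of $\mu H_j$ for some $j\in J$. On the fiber, $x_i$ therefore divides a fixed nonzero form, and has only finitely many values up to scalars. Moreover, $T$ acts on the monomials through the characters in $\mu P_j$, so the fiber meets each $T$-orbit in dimension at most $d-\dim P_J$. Its dimension is thus at most $d-\dim P_J+\sum_{i\notin I_J}\beta_i$. The bound \eqref{eq:bound} follows if
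\begin{equation}\label{eq:delta}
\dim P_J-|J|+B_J\cdot\beta\geq3.
\end{equation}

Polytopes of nef divisors add, and the polytope of $\sum D_i$ contains the origin. We may therefore translate $P_0,\dots,P_k$ by rational vectors so that each contains the origin and their sum is this polytope. Then $H_j\sim_\Q\sum_ia_{ij}D_i$, where
\[a_{ij}=-\min_{P_j}v_i\geq0,\qquad\sum_{j=0}^ka_{ij}=1.\]
If $j\in J$ and $i\notin I_J$, then $a_{ij}=0$. Hence
\[B_J\sim_\Q\sum_{i\in I_J}\Bigl(1-\sum_{j\in J}a_{ij}\Bigr)D_i,\]
which is effective. If it is nonzero, \eqref{eq:delta} holds when all $\beta_i$ are large. If it is zero, \eqref{eq:delta} is our hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
Put $X^\circ=X\cap Y^{\sm}$, which we may assume nonempty. Take $\beta$ so large that Lemma~\ref{lem:dimension} applies, and that $\Lambda$ is generated by the relations $\alpha$ with $0\leq\alpha_i\leq\beta_i$. Fix a nonzero linear form $\ell_0$. For each such $\alpha$, define
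\[\iota_\alpha\colon X^\circ\times\P^1\to U^+,\qquad([y],[\ell])\mapsto\bigl[(y_i\,\ell^{\alpha_i}\ell_0^{\beta_i-\alpha_i})_i\bigr],\]
where $y\in\widehat Y$ and $\ell$ is a nonzero linear form. This is well defined, since rescaling $\ell$ acts through the cocharacter $\alpha$ of $G$. The composition $\varphi\circ\iota_\alpha$ takes values in $C$, and $\nu\circ\varphi\circ\iota_\alpha$ is the projection to $X$.

Pull back the $G$-torsor $\widehat U^+$ by $\iota_\alpha$. On $X^\circ\times\{\mathrm{pt}\}$ we get the restriction of $\widehat Y$. On $\{\mathrm{pt}\}\times\P^1$ we get the torsor induced from $\C^2\setminus0\to\P^1$ by $\alpha$. So the sphere $S_\alpha=\iota_\alpha(\{\mathrm{pt}\}\times\P^1)$ has class $\pm\alpha$ in $H_2(BG)$.

By \eqref{eq:BG}, the image of $\gamma$ in $H_2(BG)$ lies in $\Lambda$. By \eqref{eq:H2U}, there are integers $n_\alpha$ such that
\[c=(\iota_0)_*(\gamma\times\mathrm{pt})-\sum n_\alpha[S_\alpha]\]
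vanishes in $H_2(U^+)=H_2(U)$. We regard $c$ as a class in $H_2(U^+(\epsilon))=H_2(U(\epsilon))$. Its image under $\varphi$ comes from a class $z\in H_2(C)$. Since $\nu\circ\varphi$ is constant on each $S_\alpha$, the class $\nu_*z$ is the image of $\gamma$. Corollary~\ref{cor:key} finishes the proof.
\end{proof}

\subsection{Nef Partitions}

It remains to verify the hypothesis of Theorem~\ref{thm:toric}. The splitting used below is the decomposition of a nef partition into irreducible ones from \cite{BB96}.

\begin{lemma}\label{lem:partition}
Let $X$ be as in Theorem~\ref{thm:BB}. If $B_J\sim_\Q0$, then $\dim P_J\geq|J|+3$.
\end{lemma}

\begin{proof}
Hodge numbers are constant in smooth projective families, so we may take the $H_j$ general. Then $X\cap T$ is dense in $X$. Let $P_j$ be the lattice polytope of $L_j$, defined by $v_i\geq-1$ for $i\in E_j$ and $v_i\geq0$ otherwise. Put $E_J=\bigcup_{j\in J}E_j$ and $P'=\sum_{j\notin J}P_j$. For $i\in E_J$, the function $v_i$ takes both values $0$ and $-1$ on $P_J$, so $E_J\subset I_J$. The hypothesis now says that $E_J=I_J$. Thus $v_i$ vanishes on $P_J$ for $i\notin E_J$.

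Take a relation $\beta$ with positive entries, and put
\[w=\sum_{i\in E_J}\beta_iv_i=-\sum_{i\notin E_J}\beta_iv_i.\]
Then $w\geq0$ on $P'$ and $w=0$ on $P_J$. Since the origin is interior to $P_J+P'$, we get $w=0$. Consequently $v_i$ vanishes on $P'$ for $i\in E_J$, and the linear spans of $P_J$ and $P'$ meet only in zero.

These spans define quotient tori $T_J$ and $T'$, and $T\to T_J\times T'$ is surjective. The variety $X\cap T$ is the preimage of a product. Hence $X$ dominates the variety $X_J$ cut out by the equations indexed by $J$ in the toric variety of $P_J$, and $X_J$ is irreducible. The polytope $P_J$ is reflexive in its span, and the equations are general sections of base point free line bundles whose product is anticanonical. So $X_J$ has canonical singularities and trivial canonical bundle. Its dimension is $\delta=\dim P_J-|J|$.

If $\delta=1$ or $2$, its volume form pulls back to a nonzero holomorphic $\delta$-form on $X$, contrary to assumption. If $\delta=0$, then $X_J$ is a single reduced point. It is also an anticanonical divisor on the smooth projective curve obtained by omitting one equation, so it has even degree. This is absurd.
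\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BB}]
Spherical classes map to zero in $H_2(B\Gamma)$, so they lie in $R(X)$ by Theorem~\ref{thm:toric} and Lemma~\ref{lem:partition}. Conversely, classes of rational curves are spherical. If $X$ is simply connected, every class is spherical.

If $X$ is a hypersurface, it meets an invariant curve of $Y$, because $-K_Y$ has positive degree on one. As $X\subset Y^{\sm}$, the fan has a smooth cone of dimension $d-1$. Then $\Gamma$ is cyclic, so $H_2(B\Gamma)=0$, and Theorem~\ref{thm:toric} applies to every class.
\end{proof}

\section{Complete Intersections in Other Varieties}\label{sec:general}

\subsection{A Single Family}

We return to Section~\ref{sec:setup}. Assume that the $H_j$ are big, that $n=\dim Y-k\geq3$, and that $X$ lies in a smooth open subset $Y^\circ\subset Y$. Take $\mu$ large, and let $Y^*\subset Y^\circ$ be a dense open subset contained in the isomorphism locus of each birational map $\psi_j\colon Y\to\psi_j(Y)$. We call the divisorial components of $Y^\circ\setminus Y^*$ \emph{exceptional}.

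\begin{theorem}\label{thm:family}
Let $U$ be a family in $Y^\circ$ of class $\beta$, with
\[\Bigl(K_Y+\sum H_j\Bigr)\cdot\beta\leq n-3.\]
Assume that $\beta\cdot D>0$ for each exceptional divisor $D$. If $D\cap X=\emptyset$, assume also that the fiber of $e\colon U\times\P^1\to Y^\circ$ over a general point of $D$ is irreducible. Then every $\gamma\in H_2(X,A)$ with image $\beta$ in $H_2(Y^\circ,A)$ lies in $R(X,A)$.
\end{theorem}

\begin{proof}
In this proof, homology has coefficients in $A$. Remove a closed subset of codimension at least $2$ from $Y^\circ$ to obtain $Y'\supset Y^*$ in which the complement of $Y^*$ is a disjoint union of smooth divisors. Shrink $U$ so that its members lie in $Y'$ and meet $Y^*$, and put $P=U\times\P^1$.

Using the first coordinate on each $\P^{M_j}$, $j\geq1$, we get neighborhoods $Y(\delta)$ of $X$, with preimages $Y'(\delta)$ and $P(\delta)$. For small $\delta$, we have $H_2(Y'(\delta))=H_2(X)$ and $H_2(Y')=H_2(Y^\circ)$.

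\emph{Step 1. The map $e_*\colon H_i(P,P(\delta))\to H_i(Y',Y'(\delta))$ is injective for $i=2$ and surjective for $i=3$.}

Lemma~\ref{lem:lefschetz}, with all $c_j=1$, applies to both $Y^*$ and $e^{-1}(Y^*)$, because $e$ is smooth and $n\geq3$. For $i=2,3$, the Gysin sequences therefore identify $e_*$ with the sum of the maps
\[H_{i-2}(E,E(\delta))\to H_{i-2}(D,D(\delta)),\]
where $D$ runs over the components of $Y'\setminus Y^*$ and $E=e^{-1}(D)$. Each $E$ is nonempty, and all its components dominate $D$.

Suppose that the closure of $D$ misses $X$. Then $D(\delta)$ is empty, and $E\to D$ has irreducible general fiber. So this map is bijective on $H_0$ and surjective on $H_1$.

Otherwise, $D(\delta)$ is nonempty and open. It meets the image of every component of $E$, so $H_0(E,E(\delta))=0$. The group $H_1(D,D(\delta))$ is generated by paths with endpoints in $D(\delta)$. Such a path can be moved into a dense Zariski open subset over which $E\to D$ is a topological fiber bundle. There it lifts, and the endpoints of the lift lie in $E(\delta)$. This completes Step 1.

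\emph{Step 2. There is a class $c\in H_2(P(\delta))$ with $e_*c=\gamma$ and with zero image in $H_2(U)$.}

Let $b\in H_2(P)$ be the class of $\{g\}\times\P^1$. Since $e_*b=\beta$ comes from $Y'(\delta)$, injectivity in Step 1 shows that $b$ comes from some $c'\in H_2(P(\delta))$. The difference $e_*c'-\gamma$ is the boundary of a class in $H_3(Y',Y'(\delta))$. Lift this class to $H_3(P,P(\delta))$, and subtract its boundary from $c'$. The resulting class $c$ maps to $\gamma$, and still maps to $b$ in $H_2(P)$. Its image in $H_2(U)$ is therefore zero.

\emph{Step 3. Degeneration to constant maps.}

Put $e_j=H_j\cdot\beta\geq0$. Composition with the $\psi_j$ defines $\varphi\colon U\to W$. Each map $U\to Q_j$ is injective, since the members of $U$ meet $Y^*$. The bound \eqref{eq:bound} holds because
\[\dim U-\sum_{j=1}^k(e_j+1)=n-\Bigl(K_Y+\sum H_j\Bigr)\cdot\beta\geq3.\]
Fix $\epsilon$ as in Corollary~\ref{cor:key}.

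For $t\in\P^1$, let $p_t$ be the orthogonal projection of $\C^2$ onto the line $t$, and let $\ell_t$ be a linear form with the same kernel. Define a continuous map
\[\kappa\colon Y\times\P^1\to W,\qquad(y,t)\mapsto\bigl(\psi_j(y)\,\ell_t^{a_j}\bigr)_j.\]
It sends $X\times\P^1$ into $C$. We may thus choose $\delta$ in Steps 1 and 2 so that $\kappa$ sends $Y(\delta)\times\P^1$ into $W(\epsilon)$.

For $0\leq s\leq1$, put $\tau_{t,s}=p_t+s(1-p_t)$. Substituting $\tau_{t,s}$ into the forms of $\varphi(g)$ gives a point $h_s(g,t)\in W$. No tuple becomes zero, since $t$ is not a base point of $\varphi(g)$. So $h_s\colon P\to W$ is a homotopy, with
\[h_s(g,t)=\varphi(g\circ\tau_{t,s})\quad(s>0),\qquad h_0(g,t)=\kappa(g(t),t).\]

Represent $c$ by a cycle, and for $s>0$ let $c_s$ be its image under $(g,t)\mapsto g\circ\tau_{t,s}$. In $U$, this is homologous to $c_1$, hence to zero. By compactness, for small $s$ the cycle $c_s$ lies in $U(\epsilon)$, and $\varphi_*c_s$ is homologous to $(h_0)_*c$ in $W(\epsilon)$. Since $X\to Y(\delta)$ is a homotopy equivalence, $(h_0)_*c$ comes from a class $z\in H_2(C)$ with $\nu_*z=\gamma$. Now apply Corollary~\ref{cor:key}.
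\end{proof}

\begin{remark}
For a hypersurface in $\P^{n+1}$ and the family of lines, the numerical hypothesis says that the degree is at most $2n-1$. This is exactly the range in which a general hypersurface contains a line.
\end{remark}

\subsection{Choosing the Family}

\begin{lemma}\label{lem:gluing}
Let $Y$ be smooth, projective and rationally connected. Fix $\eta\in R(Y)$, an integer $m\geq2$, and finitely many prime divisors. There is a family $U$ of class $\beta\equiv\eta$ modulo $m$ such that, for each of the given divisors $D$, we have $\beta\cdot D>0$ and the general fiber of $e$ over $D$ is irreducible.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:RC}(i), the semigroup of very free classes maps onto the finite group $R(Y)/m$. After adding $m$ copies of suitable curves, we obtain a family $U_1$ of class $\eta$ modulo $m$ with positive degree on each $D$. We map families to $Y$ by evaluation at $0$. Over a dense open subset of $Y$, the components of the fibers of $U_1\to Y$ form a connected finite \'etale cover.

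By Theorem~\ref{thm:RC}(ii), this cover stays connected on some very free curve. That property is witnessed by finitely many loops, so it persists under general deformation, and under attaching other curves and smoothing. We thus get a family $U_0$, with positive degree on each $D$, whose general member has the property.

For general $y\in Y$, take $m$ curves from each component of the fiber of $U_0$ over $y$. Attach them all to a contracted component carrying a marked point. These pointed trees form a connected set that depends only on $y$. Let $U_2$ be the family of their smoothings. The trees single out a component of the general fiber of $U_2\to Y$, invariantly under monodromy. As $U_2$ is irreducible, this fiber is connected. The class of $U_2$ is divisible by $m$.

After shrinking $U_1$ and $U_2$, no member lies in any $D$, and the spaces
\begin{equation}\label{eq:slide}
C_1\times_YU_2\quad\text{and}\quad C_2\times_YU_1
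\end{equation}
are connected for all members $C_i$ of $U_i$. Indeed, each is smooth over $\P^1$, and is connected over a dense open subset.

The variety $U_1\times_YU_2$ is irreducible. Let $\mathcal M$ be the component of the stack of stable maps with free components that contains the unions $C_1\cup C_2$. Let $\ev\colon\mathcal C\to Y$ be its universal curve. The node defines a map $U_1\times_YU_2\to\mathcal C$, and we call its image the set of \emph{nodal points}.

All nodal points over a given $y\in Y$ lie in one connected component of $\ev^{-1}(y)$. To see this, keep $C_1$ and the marked point on it fixed, and let $C_2$ vary, with its point of attachment moving along $C_1$. By \eqref{eq:slide}, this connects all nodal points over $y$ that have the same $C_1$. Then exchange the roles of $C_1$ and $C_2$.

Let $E$ be a component of the smooth stack $\ev^{-1}(D^{\sm})$ that dominates $\mathcal M$. Since $\mathcal C\to\mathcal M$ is proper, the closure of $E$ contains a point of a general union $C_1\cup C_2$. Such a union meets $D$ only at general points of $D$, so this point belongs to $E$. Say that it lies on $C_1$, the other case being symmetric. Moving $C_2$ along $C_1$ until it is attached at this point shows that $E$ contains a nodal point. As $U_1\times_YU_2\to Y$ is smooth, $E$ then contains nodal points over a general $y\in D$.

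By the previous paragraph, $E$ is unique, and the nodal points single out a component of the general fiber of $E\to D$. This fiber is therefore connected. We take $U$ to consist of the parametrizations of the smooth very free members of $\mathcal M$ that lie in none of the divisors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weakFano}]
The divisor $-K_Y$ is nef and big. So $Y$ is rationally connected \cite{Zha06}, and the $H_j$ are semiample by the base point free theorem. Let $\gamma\in H_2(X)$ have image $\eta\in R(Y)$. For $m\geq2$, apply Lemma~\ref{lem:gluing} to $\eta$ and the exceptional divisors. Theorem~\ref{thm:family}, with $Y^\circ=Y$ and $A=\Z/m$, gives
\[\gamma\in R(X)+mH_2(X).\]
Since this holds for all $m$ and $H_2(X)$ is finitely generated, $\gamma\in R(X)$. The converse is clear, and the last assertion follows from Theorem~\ref{thm:RC}(iii).
\end{proof}

\subsection{Deformations}

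\begin{proof}[Proof of Theorem~\ref{thm:deformations}]
Let $X\subset Y$ be the given hypersurface, of dimension $n$. The Kuranishi space of any fiber is smooth by the Bogomolov--Tian--Todorov theorem, and its family is projective since $h^{0,2}=0$. In such a space, the locus where a given class is a combination of rational curves is a countable union of closed analytic subsets, by properness of the spaces of stable maps. If this locus has interior, it is everything. So the property that $H_2=R$ on all small deformations is open and closed in families, and it suffices to prove it for $X$.

After a small toric modification away from $X$, we may assume that $Y$ is simplicial. The sheaf $T_Y(-X)$ is the sheaf of reflexive $n$-forms, and its $H^2$ vanishes since $n\neq2$ \cite[Theorem 9.3.2]{CLS11}. Hence $H^i(Y,T_Y(-\log X))\to H^i(X,T_X)$ is surjective for $i=1$ and injective for $i=2$. The forgetful map from locally trivial deformations \cite{FK87} of the pair $(Y,X)$ to deformations of $X$ is therefore smooth. So the Kuranishi family $X_s$ embeds in a locally trivial family $Y_s$. The higher cohomology of $\sO_Y$ and $\sO_Y(X)$ vanishes. Thus, for small $s$, the variety $Y_s$ is projective, and $X_s$ is a big, base point free anticanonical divisor.

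Let $Y_s^\circ$ be the smooth locus of $Y_s$, minus the divisors contracted to points by the anticanonical map. It contains $X_s$, and each of its divisors meets $X_s$. By semicontinuity of fiber dimension, the union of the $Y_s^\circ$ is open in the total space.

The variety $Y_0^\circ$ is smooth and toric. Its rays positively span $N_\R$, since they include the rays of the anticanonical model. As in the proof of Theorem~\ref{thm:BB}, its fan has a cone of dimension $n$, so its group $\Gamma$ is cyclic. Its Cox torsor is $2$-connected, so \eqref{eq:BG} identifies $H_2(Y_0^\circ)$ with the lattice of relations among its rays. A relation $\beta$ with positive entries is the class of the curves given by general forms of degrees $\beta_i$. These curves are very free by the Euler sequence, and their family covers $Y_0^\circ$.

Let $\gamma\in H_2(X)$, and write its image as $\beta-\beta'$, where $\beta$ and $\beta'$ have positive entries. Very free curves are unobstructed, and $X$ is compact. So for small $s$ there are families in $Y_s^\circ$ of classes $\beta$ and $\beta'$, the first of which covers $X_s$. The relation $\gamma=\beta-\beta'$ is realized by a compact chain, so it persists in $H_2(Y_s^\circ)$. Every divisor of $Y_s^\circ$ meets $X_s$, and hence has positive degree on $\beta$.

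Theorem~\ref{thm:family} now applies, for every $m\geq2$, to a family of class $\beta+(m-1)\beta'$ with $A=\Z/m$. As before, it gives $\gamma\in R(X_s)$. Applying this to finitely many generators of $H_2(X)$ completes the proof.
\end{proof}

\subsection{Example}

The following example shows curve classes that the ambient variety does not distinguish, and the role of the dimension. Let $Y$ be the toric resolution of $\P(1^n,n,n)$ obtained by blowing up the singular line. It is a $\P^2$-bundle over $\P^{n-1}$, with coordinates $u_1,\dots,u_n$ on the base and $x,y,w$ on the fibers. The divisor $-K_Y$ is nef and big, but not ample. A general anticanonical divisor $X$ has an equation
\[f_0+wf_1+w^2f_2+w^3f_3=0,\]
where $f_i$ has degree $3-i$ in $x,y$ and degree $in$ in $u$. The cubic $f_0$ has three roots, so $X$ meets $\{w=0\}$ in three disjoint sections $S_1,S_2,S_3$. Let $H$ be the pullback of a hyperplane in the base.

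\begin{claim}
If $n\geq3$, then intersection with $H,S_1,S_2,S_3$ maps $R(X)$ onto $\Z^4$, although $H_2(Y)$ has rank $2$.
\end{claim}

\begin{proof}
Choose coordinates so that $S_1=\{y=w=0\}$. In the fiber over $u$, the tangent line to the plane cubic at $S_1$ is $y=a(u)w$, with $\deg a=n$. On this line, the equation of $X$ restricts to $w^2(b(u)x+c(u)w)$, where $b$ and $c$ have degrees $2n$ and $3n$. For $n\geq3$, these two forms have a common zero in $\P^{n-1}$. The corresponding line lies in $X$ and has intersection numbers $(0,1,0,0)$. The same argument applies to $S_2$ and $S_3$. Finally, a line in $S_1$ has $H$-degree $1$.
\end{proof}

For $n=2$, the forms $b$ and $c$ have no common zero and these lines disappear. In this case $X$ is a K3 surface, whose second homology is not generated by curves.

\end{document}
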